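\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Prod}{\mathrm{Prod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[$\Sigma$-algebraically compact modules and direct powers]
{$\Sigma$-algebraically compact modules and direct powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Saroch's theorem that a module $M$ of
non-$\omega$-measurable cardinality is $\Sigma$-algebraically compact if and
only if $\Add(M)\subseteq\Prod(M)$. The proof identifies repeated coordinates
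in a direct power, chooses one ultrafilter, and ends with Chase's diagonal
argument. We also recover \v Saroch's large cardinal counterexamples by means
of an explicit retraction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A direct sum of copies of a module $M$ is pure in the corresponding direct
power, and this embedding splits when $M$ is $\Sigma$-algebraically compact
(the definitions are recalled in Section~\ref{sec:prelim}; see \cite{P,H-Z}
for background). Breaz \cite{B} proved a converse under the assumption that no
measurable cardinal exists: if every direct sum of copies of $M$ is isomorphic
to a summand of some power of $M$, then $M$ is $\Sigma$-algebraically compact.
\v Saroch turned this into the following theorem of ZFC
\cite[Theorem~4.3]{S}.

\begin{thm}\label{t:main}
Let $M$ be a module over any ring, and suppose that $|M|$ is not
$\omega$-measurable. Then $M$ is $\Sigma$-algebraically compact if and only if
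$\Add(M)\subseteq\Prod(M)$.
\end{thm}

The difficulty is that the hypothesis supplies split epimorphisms
$M^I\to M^{(J)}$ with no bound on $I$. The proof in \cite{S} handles them by a
structure theorem for maps from arbitrary products to direct sums, which
extends results of Chase \cite{C} and of Dugas and Zimmermann-Huisgen
\cite{DZ}. Starting from the countable case, it decomposes $I$ into finitely
many atoms modulo an ideal, attaches an $\omega_1$-complete ultrafilter to each
atom, and makes the bounds in Chase's lemma uniform on the null sets. It then
compares a quotient of the direct sum with a reduced product. The later
categorical treatment by Breaz and Rafiliu \cite{BR} follows the route of
\cite{B}: the countable lemma, its extension to non-$\omega$-measurable index
sets by the measure construction of \cite{DZ}, and a computation with
quotients.

The proof in Section~\ref{sec:proof} needs no such structure theorem. It rests
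on two observations. First, after identifying repeated coordinates we may
assume that $|I|$ is not $\omega$-measurable. Second, if a subset of $I$ is
called small when it affects at most $|M|+\aleph_0$ coordinates of the direct
sum (rather than finitely many), then the small sets visibly form a proper
ideal containing the singletons, and \emph{any} ultrafilter avoiding this
ideal will do. Atoms, uniform bounds, quotients and reduced products all
disappear. What remains is Chase's diagonal argument, which we include in
full.

Section~\ref{sec:large}, which is not used in that proof, gives a direct
argument for the other result of \cite{S}: under a large cardinal assumption,
the hypothesis on $|M|$ cannot be omitted. We do not address the question,
raised in \cite{S}, whether it can be omitted when no
$\mathbf L_{\omega_1\omega}$-compact cardinal exists.

\section{Preliminaries}
\label{sec:prelim}

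We work in ZFC, with right modules over a unital ring $R$. The support of
$x\in M^I$ is $\supp x=\{i\in I\mid x(i)\neq0\}$, and $M^{(I)}$ consists of the
elements of finite support. For $T\subseteq I$, we identify $M^T$ with
$\{x\in M^I\mid\supp x\subseteq T\}$. The classes $\Add(M)$ and $\Prod(M)$
consist, up to isomorphism, of the direct summands of the modules $M^{(I)}$
and $M^I$, respectively.

A \emph{pp-formula} is an existentially quantified finite system of linear
equations. A pp-formula $\psi$ with one free variable and no parameters defines
a subgroup $\psi(M)$ of every module $M$, called \emph{pp-definable}.
Homomorphisms $M\to N$ map $\psi(M)$ into $\psi(N)$, and
\[
\psi(M^I)=\psi(M)^I,\qquad \psi(M^{(I)})=\psi(M)^{(I)}.
\]
A submodule is \emph{pure} if its tuples satisfy the same pp-formulas in it as
in the ambient module. For instance, $M^{(I)}$ is pure in $M^I$.

\begin{defn}
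A module $M$ is \emph{algebraically compact} if every finitely satisfiable set
of pp-formulas in one free variable with parameters from $M$ has a solution in
$M$. Equivalently, every pure embedding of $M$ splits (see
\cite[Chapter~2]{P}). The module $M$ is \emph{$\Sigma$-algebraically compact}
if $M^{(I)}$ is algebraically compact for every set $I$.
\end{defn}

It is classical that $\Sigma$-algebraic compactness is equivalent to the
descending chain condition on pp-definable subgroups \cite{P,H-Z}. We use only
the easy half, namely that the chain condition suffices. Indeed, it passes from
$M$ to $M^{(I)}$. Given a finitely satisfiable set of formulas as above, each
finite conjunction defines a coset of a pp-definable subgroup, and a coset
whose subgroup is minimal among these is contained in all the others.

\begin{defn}
A cardinal is \emph{$\omega$-measurable} if it carries a nonprincipal
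ultrafilter which is $\omega_1$-complete, i.e.\ closed under countable
intersections.
\end{defn}

Clearly $\aleph_0$ is not $\omega$-measurable. The next lemma goes back to Ulam
\cite{U}; we recall the standard proof.

\begin{lem}\label{l:ulam}
Let $\kappa$ be an infinite cardinal which is not $\omega$-measurable.
\begin{enumerate}
\item If $\mathcal U$ is an $\omega_1$-complete ultrafilter on a set $I$, then
every map from $I$ to a set of cardinality at most $\kappa$ is constant on a
member of $\mathcal U$.
\item No cardinal $\lambda\leq2^\kappa$ is $\omega$-measurable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $\mathcal U$ under a map $I\to\kappa$ is an
$\omega_1$-complete ultrafilter on $\kappa$, so it is principal.

(2) Let $\mathcal U$ be an $\omega_1$-complete ultrafilter on
$I\subseteq\{0,1\}^\kappa$. Define $z\in\{0,1\}^\kappa$ by requiring
$\{x\in I\mid x(\alpha)=z(\alpha)\}\in\mathcal U$ for all $\alpha<\kappa$. Send
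$x\in I$ to the least $\alpha$ with $x(\alpha)\neq z(\alpha)$, or to $\kappa$
if $x=z$. By (1), this map is constant on a member of $\mathcal U$. By the
choice of $z$, the constant is $\kappa$. Thus $\{z\}\in\mathcal U$.
\end{proof}

\section{Large direct sums satisfying $\Add(M)\subseteq\Prod(M)$}
\label{sec:large}

An infinite cardinal $\kappa$ is \emph{$\mathbf L_{\nu\omega}$-compact} if each
$\kappa$-complete filter, on any set, is contained in a $\nu$-complete
ultrafilter. The case $N=R$ of the following statement contains
\cite[Theorem~3.3]{S}, where $\kappa$ is regular and $|I|\geq\mu$ for an
infinite $\mu=\mu^{<\kappa}$. As in \cite{S}, we use a fine ultrafilter, and
the finite support argument is the familiar one for ultrapowers of free modules
(cf.\ \cite[Theorem~II.3.8]{EM}). Writing down the retraction saves us from
computing the size of an ultrapower.

\begin{thm}\label{t:large}
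Let $\nu$ be uncountable and let $\kappa$ be $\mathbf L_{\nu\omega}$-compact.
Let $N$ be a module such that $|N|<\nu$ or $|N|$ is not $\omega$-measurable. If
$M=N^{(I)}$ with $|I|\geq\kappa$, then $\Add(M)\subseteq\Prod(M)$.
\end{thm}

\begin{proof}
It suffices to show that $N^{(X)}\in\Prod(M)$ for every set $X$. Put
$P=\{s\subseteq X\mid |s|\leq\kappa\}$ and $Q=\prod_{s\in P}N^{(s)}$. Each
factor is isomorphic to a summand of $M$, so $Q\in\Prod(M)$.

The sets $\{s\in P\mid t\subseteq s\}$, for $t\in P$, generate a
$\kappa$-complete filter. Extend it to a $\nu$-complete ultrafilter
$\mathcal U$. By $\nu$-completeness or by Lemma~\ref{l:ulam}(1), every map
$P\to N$ is constant on a member of $\mathcal U$. Taking this constant defines
a homomorphism $\lim\colon N^P\to N$. Define $r\colon Q\to N^X$ by
\[
r\bigl((y_s)_{s\in P}\bigr)(x)=\lim_s y_s(x)\qquad(x\in X).
\]
If this value were nonzero for all $x$ in a countably infinite set $Z$, then
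$\omega_1$-completeness would give an $s$ with $Z\subseteq\supp y_s$, which is
impossible. So $r$ maps into $N^{(X)}$. Finally,
$r((y\restriction s)_{s\in P})=y$ for $y\in N^{(X)}$, because
$\{s\mid x\in s\}\in\mathcal U$ for every $x\in X$. Hence $N^{(X)}$ is
isomorphic to a summand of $Q$.
\end{proof}

For example, if $\kappa$ is $\mathbf L_{\omega_1\omega}$-compact, then
$M=\mathbb Z^{(\kappa)}$ satisfies $\Add(M)\subseteq\Prod(M)$, although its
pp-definable subgroups $2^nM$ form a strictly descending chain.

\section{\v Saroch's theorem via a single ultrafilter}
\label{sec:proof}

The whole argument takes place in abelian groups. Step~1 below is a variant of
the standard fact that the canonical map $N\to M^{\Hom_R(N,M)}$ splits whenever
$N\in\Prod(M)$. The ideal in Step~2 is a modification of those in
\cite{DZ,B,S}, and the idea of taking more summands than the group has elements
comes from \cite{B}. Step~3 is the diagonal argument of
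\cite[Theorem~1.2]{C}.

\begin{prop}\label{p:chain}
Let $\kappa$ be an infinite cardinal which is not $\omega$-measurable, and put
$J=\kappa^+$. Let $A$ be an abelian group with $|A|\leq\kappa$, and let
$A_0\supseteq A_1\supseteq\dotsb$ be subgroups of $A$. Suppose that, for some
set $I$, there is a homomorphism $f\colon A^I\to A^{(J)}$ such that
\begin{equation}\tag{$*$}
f(A_n^I)=A_n^{(J)}\quad\text{for all }n<\omega.
\end{equation}
Then the chain $A_0\supseteq A_1\supseteq\dotsb$ stabilizes.
\end{prop}

\begin{proof}
Suppose not. Then $A_\infty=\bigcap_{n<\omega}A_n$ is a proper subgroup of each
$A_n$. Write $f_j\colon A^I\to A$ for the $j$th coordinate of $f$.

\smallskip
\emph{Step 1: we may assume that $|I|$ is not $\omega$-measurable.}
For each $n$, choose a preimage in $A_n^I$ of every element of $A_n^{(J)}$. The
chosen elements form a set $X\subseteq A^I$ with $|X|\leq\kappa^+$. Put
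$i\sim i'$ if $x(i)=x(i')$ for all $x\in X$. The functions constant on the
$\sim$-classes form a copy of $A^{I/{\sim}}$ in $A^I$. This copy contains $X$,
so the restriction of $f$ to it satisfies $(*)$ with $I/{\sim}$ in place of
$I$. Moreover,
\[
|I/{\sim}|\leq|A^X|\leq\kappa^{\kappa^+}=2^{\kappa^+}\leq2^{2^\kappa},
\]
so $|I/{\sim}|$ is not $\omega$-measurable by Lemma~\ref{l:ulam}(2), applied
twice. Replace $I$ by $I/{\sim}$.

\smallskip
\emph{Step 2: the ultrafilter.}
For $T\subseteq I$ and $n<\omega$, put
\[
S_n(T)=\{j\in J\mid f_j(A_n^T)\not\subseteq A_\infty\},
\]
and call $T$ \emph{small} if $|S_n(T)|\leq\kappa$ for some $n$. The sets
$S_n(T)$ decrease with $n$, and $S_n(T\cup T')=S_n(T)\cup S_n(T')$. So the
small sets are closed under subsets and finite unions. Singletons are small,
since $f(A^{\{i\}})$ has at most $\kappa$ elements, each of finite support. The
set $I$ is not small, since $S_n(I)=J$ for all $n$ by $(*)$.

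The complements of small sets therefore form a proper filter. Extend it to an
ultrafilter $\mathcal U$. Then $\mathcal U$ contains no small set, so it is
nonprincipal, and by Step~1 it is not $\omega_1$-complete. Hence it has members
\[
T_0\supseteq T_1\supseteq\dotsb\quad\text{with}\quad
\bigcap_{k<\omega}T_k=\varnothing.
\]
As no $T_k$ is small, all the sets $S_n(T_k)$ are infinite.

\smallskip
\emph{Step 3: the diagonal element.}
Put $n_0=0$. Given $n_k$ and $x_l$ for $l<k$, pick $j_k\in S_{n_k}(T_k)$
outside the finite set $\bigcup_{l<k}\supp f(x_l)$. By the definition of
$S_{n_k}(T_k)$, there are
\[
x_k\in A_{n_k}^{T_k}\quad\text{and}\quad n_{k+1}>n_k
\quad\text{with}\quad f_{j_k}(x_k)\notin A_{n_{k+1}}.
\]
In particular $j_k\in\supp f(x_k)$, so the $j_k$ are pairwise distinct.

Every $i\in I$ lies in only finitely many $T_k$, so $x=\sum_{k<\omega}x_k$ is
defined coordinatewise in $A^I$. For each $k$, we have
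$x=x_0+\dots+x_k+r_k$, where $r_k=\sum_{l>k}x_l\in A_{n_{k+1}}^I$. Now
$f_{j_k}(x_l)=0$ for $l<k$, and $f_{j_k}(r_k)\in A_{n_{k+1}}$ by $(*)$. Thus
\[
f_{j_k}(x)\equiv f_{j_k}(x_k)\not\equiv0\pmod{A_{n_{k+1}}}.
\]
So the support of $f(x)$ contains every $j_k$, contradicting $f(x)\in A^{(J)}$.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $M$ is $\Sigma$-algebraically compact, then all the pure embeddings
$M^{(I)}\subseteq M^I$ split, whence $\Add(M)\subseteq\Prod(M)$.

Conversely, assume this inclusion, and put $\kappa=|M|+\aleph_0$ and
$J=\kappa^+$. There is a split epimorphism $f\colon M^I\to M^{(J)}$ for some
set $I$. Both $f$ and its section preserve pp-formulas, so
$f(\psi(M)^I)=\psi(M)^{(J)}$ for every pp-definable subgroup $\psi(M)$. By
Proposition~\ref{p:chain}, every descending chain of such subgroups stabilizes.
Hence $M$ is $\Sigma$-algebraically compact.
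\end{proof}

\begin{rem}
As in \cite{S}, the proof uses only that $M^{(\kappa^+)}\in\Prod(M)$. One
cannot replace $\kappa^+$ by $\kappa$ here, as $M=\mathbb Z^{(\kappa)}$ shows.

Proposition~\ref{p:chain} also applies as it stands to the groups $\Hom(X,M)$
and their subgroups of finite definition which occur in the categorical version
\cite[Theorem~3.6]{BR}. Unlike \cite[Proposition~2.6]{BR}, it places no
restriction on $I$.
\end{rem}

Finally, splitting can be weakened to purity. For non-$\omega$-measurable
$|I|$, the following is contained in \cite[Corollary~2.4]{B}.

\begin{cor}
Let $|M|$ be non-$\omega$-measurable, let $|J|>|M|+\aleph_0$, and let $I$ be
any set. If there is a pure epimorphism $M^I\to M^{(J)}$, then $M$ is
$\Sigma$-algebraically compact.
\end{cor}

\begin{proof}
A pure epimorphism maps $\psi(M^I)$ onto $\psi(M^{(J)})$ for every pp-formula
$\psi$. Compose it with a projection onto $(|M|+\aleph_0)^+$ of the summands,
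and apply Proposition~\ref{p:chain} as before.
\end{proof}

\begin{thebibliography}{H-Z}

\bibitem[B]{B} S.\ Breaz,
\emph{$\Sigma$-pure injectivity and Brown representability},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{143} (2015), 2789--2794.

\bibitem[BR]{BR} S.\ Breaz, C.\ Rafiliu,
\emph{Comparing $\Add(M)$ with $\Prod(M)$},
arXiv:2501.08993 (2025).

\bibitem[C]{C} S.\ U.\ Chase,
\emph{On direct sums and products of modules},
Pacific J.\ Math.\ \textbf{12} (1962), 847--854.

\bibitem[DZ]{DZ} M.\ Dugas, B.\ Zimmermann-Huisgen,
\emph{Iterated direct sums and products of modules},
in Abelian Group Theory (Oberwolfach, 1981), Lecture Notes in Math.\
\textbf{874}, Springer, 1981, 179--193.

\bibitem[EM]{EM} P.\ C.\ Eklof, A.\ H.\ Mekler,
\emph{Almost Free Modules},
revised ed., North-Holland, 2002.

\bibitem[H-Z]{H-Z} B.\ Huisgen-Zimmermann,
\emph{Purity, algebraic compactness, direct sum decompositions, and
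representation type},
in Infinite Length Modules (Bielefeld, 1998), Trends Math., Birkh\"auser,
Basel, 2000, 331--367.

\bibitem[P]{P} M.\ Prest,
\emph{Model Theory and Modules},
London Math.\ Soc.\ Lecture Note Ser.\ \textbf{130}, Cambridge University
Press, 1988.

\bibitem[S]{S} J.\ \v Saroch,
\emph{$\Sigma$-algebraically compact modules and
$\mathbf L_{\omega_1\omega}$-compact cardinals},
Math.\ Log.\ Q.\ \textbf{61} (2015), 196--201; arXiv:1406.0098.

\bibitem[U]{U} S.\ Ulam,
\emph{Zur Masstheorie in der allgemeinen Mengenlehre},
Fund.\ Math.\ \textbf{16} (1930), 140--150.

\end{thebibliography}
\end{document}
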